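\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
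\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\CS}{cs}
\DeclareMathOperator{\VE}{VE}

\begin{document}

\title[Levi decomposition and strict models]{Levi decomposition, Ado's theorem and finite dimensional strict models of higher gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the theorems of Levi and Ado are extended to finite dimensional Lie $n$-algebras, and the Lie $n$-algebras which admit a finite dimensional strict gauge group are determined. Every Lie $n$-algebra is shown to be, in an essentially unique way, a semidirect product of a semisimple Lie algebra and a solvable Lie $n$-algebra, twisted by the invariant forms of the semisimple factor. We call the gauge class of the twist the Chern--Simons class. It vanishes if and only if the Lie $n$-algebra comes from a simplicial Lie group, and if and only if it is equivalent to a finite dimensional differential graded Lie algebra. Finitely many vectors read off from this class span the common kernel of all finite dimensional representations up to homotopy. Finally, we prove that a smooth $2$-group, connected or not, is equivalent to a Lie crossed module exactly when the Chern--Simons class of its Lie $2$-algebra vanishes, and we apply this to principal $2$-bundles over Lie groupoids.
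\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Higher gauge theory couples strings and branes to connections on bundles whose structure group is a categorified Lie group. There are two ways to make such a group precise. A \textit{strict} group is assembled from ordinary Lie groups, as a Lie crossed module or a simplicial Lie group is, and its infinitesimal counterpart is a differential graded Lie algebra. A \textit{weak} group is a group stack, and its infinitesimal counterpart is an $L_\infty$-algebra. Examples usually present themselves in the weak form \cite{BC, BL, Hen, SSS, SP}, which is also the setting of the general theory of \cite{BMNS}. Most explicit constructions need the strict form.

A case in point is the work of Chatterjee, Chaudhuri and Koushik \cite{CCK}. For a strict Lie $2$-group $\mb{G}=[G_1\rra G_0]$, they define a principal $2$-bundle $\mb{E}\to\mb{X}$ over a Lie groupoid as a compatible pair of ordinary principal bundles. They obtain an Atiyah sequence of VB-groupoids
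\begin{equation}\label{E:Atiyah}
0\to \Ad(\mb{E})\to \At(\mb{E})\to T\mb{X}\to 0,
\end{equation}
whose splittings are the connections. The construction rests on $G_0$ and $G_1$ being Lie groups in the ordinary sense. Strict groups are likewise the input of \cite{BS} and of the recent theory of adjusted connections \cite{GST, LW, RSW, Wal}.

One would like to know which higher gauge theories can be reached with finite dimensional strict groups. Every $L_\infty$-algebra has a strict model, but the standard one is infinite dimensional, and for the string Lie $2$-algebra one is led to loop algebras \cite{BCSS}. A companion question concerns matter fields: which higher Lie algebras act faithfully on a finite dimensional complex? For an ordinary Lie algebra, the basic tools for such questions are Levi's decomposition $\fg=\fs\ltimes\fr$ into a semisimple and a solvable part, and Ado's theorem. Taken literally, both fail for the string Lie $2$-algebra.

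In this paper, we find the correct form of these two theorems for all Lie $n$-algebras, and we answer both questions. Recall that the invariant forms on a semisimple Lie algebra $\fs$ make up an exterior algebra $H(\fs)=\Lambda(x_1,\dots,x_\ell)$, whose generators are the Chern--Simons forms of a flat connection. We show that the Chevalley--Eilenberg algebra of a Lie $n$-algebra $L$ can be brought into the form
\[
\bigl(\Lambda\fs^*\otimes A,\ d_{\fs}+d_A+\rho+\theta\bigr),\qquad \theta\in H^+(\fs)\otimes\Der(A)^{\fs}.
\]
Here $A$ belongs to a solvable Lie $n$-algebra, $\rho$ is an action of $\fs$ on it, and $\theta$ is a Maurer--Cartan element. These data are unique up to isomorphism and gauge equivalence (Theorem~\ref{T:Levi}). The gauge class $\CS(L)$ of $\theta$ controls both questions.
\begin{enumerate}
\item The class $\CS(L)$ vanishes if and only if $L$ is equivalent to the Lie algebra of a simplicial Lie group, and if and only if $L$ is equivalent to a finite dimensional differential graded Lie algebra (Theorem~\ref{T:Strict}).
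\item The coefficients of $x_1,\dots,x_\ell$ in $\theta$ determine $\ell$ vectors in $H(L)$. They span the common kernel of all finite dimensional representations up to homotopy of $L$. So Ado's theorem holds for $L$ exactly when they vanish (Theorem~\ref{T:Ado}).
\item A group stack whose homotopy sheaves $\pi_0,\pi_1$ are Lie groups is equivalent to a Lie crossed module if and only if its Lie $2$-algebra has vanishing Chern--Simons class. There is no further obstruction from the topology of the groups or from their components (Theorem~\ref{T:Group}).
\end{enumerate}
Thus Chern--Simons couplings to a semisimple gauge field are the only infinitesimal feature that finite dimensional strict groups miss. For $n=2$, having a strict model, having a Levi subalgebra and having a faithful representation are the same condition. In general they are three different conditions.

The closest earlier work is that of Koszul \cite{Ko2} and Hochschild \cite{Ho}. Koszul showed that the cohomology classes of a solvable Lie algebra can be killed in finite dimensional modules. Hochschild showed that a class of degree $3$ is the obstruction of a finite dimensional Lie algebra kernel exactly when it vanishes on a Levi subalgebra. In essence this is the case $n=2$ of (1), and Section~\ref{S:Solvable} is an equivariant form of their results. The description of extensions by derivations goes back to rational homotopy theory; see \cite{Laz}. Pro-algebraic homotopy types have a Levi decomposition with no twist \cite{Pri}, and connective associative algebras with finite dimensional cohomology always have finite dimensional models \cite{RS}. The vectors in (2) are algebraic relatives of the periods in Henriques' integration theory \cite{Hen}. Strict models were constructed for connected \'etale $2$-groups by Trentinaglia and Zhu \cite{TZ}, and for categorical tori by Ganter \cite{Gan}. We know of no earlier version of Theorem~\ref{T:Levi} or of (1) for general $n$, nor of (2), nor of (3) in this generality.

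The global statement (3) is proved only for $n=2$. For $n\geq3$ we decide whether a given Lie $n$-algebra has some strict gauge group, but not whether a given weak group is strict; see Remark~\ref{R:Higher}.

\subsection*{The outline and organization of the paper}
Section~\ref{S:Prelim} collects standard material on Lie $n$-algebras. In Section~\ref{S:Levi} we introduce twisted semidirect products and prove the Levi decomposition. In Section~\ref{S:Solvable} we construct an acyclic algebra of functions on a solvable Lie group. We use it in Section~\ref{S:Strict} to build simplicial Lie groups, and in Section~\ref{S:Ado} to build representations. Section~\ref{S:Group} treats smooth $2$-groups and their principal $2$-bundles over Lie groupoids.

\textbf{Notations and conventions}: Vector spaces are real. Manifolds and Lie groups are finite dimensional and second countable, and need not be connected. Lower indices denote homological degrees and upper indices cohomological degrees. A superscript $+$ denotes the part of positive degree. We write dgla for differential graded Lie algebra.

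The letter $\fs$ always denotes a finite dimensional semisimple Lie algebra, possibly zero, and $V^{\fs}$ denotes the invariants of an $\fs$-module $V$. A module is \textit{locally finite} if it is a union of finite dimensional submodules. All our $\fs$-modules are locally finite, hence completely reducible.

\section{Lie $n$-algebras, representations up to homotopy}\label{S:Prelim}
This section fixes terminology and states the known results that we use. General references are \cite{FHT, LV} for homotopy algebras and \cite{Bou} for Lie algebras.

An \textit{$L_\infty$-algebra} is a graded vector space $L$ with graded antisymmetric brackets $l_q$, $q\geq1$, of degree $q-2$, subject to the generalized Jacobi identities. Unless stated otherwise, each $L_m$ is finite dimensional and $L_m=0$ for $m<0$. The brackets are then the same as a differential on the free graded commutative algebra $C(L)$ generated by the spaces $L_m^*$, placed in degree $m+1$. A \textit{morphism} $L\to L'$ is a map of differential graded algebras $C(L')\to C(L)$. It is a \textit{weak equivalence} if its linear part is a quasi-isomorphism.

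\begin{definition}
A \textit{Lie $n$-algebra} is an $L_\infty$-algebra concentrated in degrees $0,\dots,n-1$. It is \textit{solvable} if the Lie algebra $H_0(L)$ is solvable. It is \textit{minimal} if $l_1=0$, that is, if the differential of $C(L)$ takes values in $C^+(L)^2$.
\end{definition}

\begin{definition}
A \textit{representation} (up to homotopy) of $L$ on a complex $M$ is a differential on $C(L)\otimes M$ which makes it a differential graded $C(L)$-module and reduces to the differential of $M$ modulo $C^+(L)$. We denote this module by $C(L;M)$. The \textit{kernel} of the representation is the kernel of the induced homomorphism $H(L)\to\End(H(M))$. The representation is \textit{faithful} if its kernel is zero.
\end{definition}

\begin{example}\label{Ex:Moore}
The normalized complex $N\fg$ of a simplicial Lie algebra $\fg_\bullet$ is a dgla, with bracket given by the shuffle map \cite{Qui}. If $\fg_\bullet$ belongs to a simplicial Lie group $G_\bullet$, we call $N\fg$ the \textit{Lie algebra of $G_\bullet$}. For the nerve of a strict Lie $2$-group this is the usual strict Lie $2$-algebra.
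\end{example}

\subsection{Actions and homotopy transfer}\label{SS:Transfer}
An \textit{action} of $\fs$ on $L$ is an action on $C(L)$ by derivations of degree zero which commute with the differential. We can choose an $\fs$-stable space of generators, and then $\fs$ acts linearly on $L$ by derivations of all the brackets. The \textit{semidirect product} $\fs\ltimes L$ is defined by $C(\fs\ltimes L)=C(\fs;C(L))$. An equivariant weak equivalence induces a weak equivalence of semidirect products.

By homotopy transfer \cite[Chapter 10]{LV}, every $L_\infty$-algebra is weakly equivalent to a minimal one, weak equivalences have quasi-inverses, and weak equivalences between minimal algebras are isomorphisms. A representation on $M$ transfers to one on $H(M)$ with the same kernel. The transfer formulas are natural in a contraction onto homology. Such a contraction can be chosen $\fs$-equivariant, so transfer can be carried out equivariantly.

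\subsection{Abelian extensions}\label{SS:Ext}
Let $V$ be a finite dimensional $H_0(L)$-module, let $m\geq1$, and let $c\in C^{m+2}(L;V)$ be a cocycle. Placing $V$ in degree $m$ and adding the components of $c$ to the brackets gives an $L_\infty$-algebra $L\ltimes_cV[m]$. Cohomologous cocycles give isomorphic algebras, and a weak equivalence $f\colon L'\to L$ induces a weak equivalence
\[
L'\ltimes_{f^*c}V[m]\to L\ltimes_cV[m].
\]
These constructions are equivariant when the cochains are $\fs$-invariant. If $L$ is minimal, then the quotient $L_{\leq m}=L/L_{>m}$ is such an extension of $L_{\leq m-1}$ by $L_m$.

\subsection{Semisimple Lie algebras and Maurer--Cartan elements}\label{SS:Classical}
Let $\fg$ be a finite dimensional Lie algebra with radical $\fr$. The ideal $[\fg,\fr]$ acts nilpotently on every finite dimensional $\fg$-module. Every surjection $\fg\to\fs$ has a section (Levi). Any two Levi subalgebras of $\fg$ are conjugate under $e^{\ad z}$ for some $z\in[\fg,\fr]$ (Malcev).

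The algebra $H(\fs):=(\Lambda\fs^*)^{\fs}$ consists of cocycles. It is an exterior algebra on generators $x_1,\dots,x_\ell$ of odd degrees at least $3$, where $\ell$ is the rank of $\fs\otimes\mb{C}$. For every finite dimensional complex $V$ of $\fs$-modules, the inclusion
\begin{equation}\label{E:Whitehead}
H(\fs)\otimes V^{\fs}\to C(\fs;V)
\end{equation}
is a quasi-isomorphism \cite{Ko1, HS}.

Let $(\mf{h},d)$ be a nilpotent dgla, graded cohomologically. A \textit{Maurer--Cartan element} is an element $\tau\in\mf{h}^1$ with $d\tau+\frac12[\tau,\tau]=0$. The \textit{gauge action} of $\exp(\mf{h}^0)$ is defined by $e^{\ad\xi}(d+\tau)=d+e^\xi\cdot\tau$. We use the Goldman--Millson theorem in the following form \cite{GM, DR}. Suppose that two dglas have finite filtrations $\mf{h}=F^1\supset F^2\supset\cdots$ by subcomplexes, with $[F^i,F^j]\subset F^{i+j}$. Then a filtered homomorphism which is a quasi-isomorphism on every $F^i$ induces a bijection on gauge classes of Maurer--Cartan elements.

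\section{Levi decomposition of a Lie $n$-algebra}\label{S:Levi}
In this section, we twist semidirect products by invariant forms and show that this produces every Lie $n$-algebra exactly once.

Let $R$ be a minimal Lie $n$-algebra and put $A=C(R)$. The derivations of $A$ form a dgla $\Der(A)$ with differential $[d_A,-]$. It is finite dimensional in each degree and vanishes in degrees below $-n$. We identify $\Lambda\fs^*\otimes\Der(A)$ with the $\Lambda\fs^*$-linear derivations of $\Lambda\fs^*\otimes A$. An element $\tau$ of degree $1$ in $\Lambda^+\fs^*\otimes\Der(A)$ is Maurer--Cartan exactly when $d_{\fs}+d_A+\tau$ squares to zero. The gauge action is conjugation of this differential.

\begin{definition}[Levi datum]\label{D:Datum}
A \textit{Levi datum} $(\fs,R,\rho,\theta)$ consists of
\begin{itemize}
\item a semisimple Lie algebra $\fs$,
\item a minimal solvable Lie $n$-algebra $R$, with $A=C(R)$,
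\item an action $\rho\in\fs^*\otimes\Der^0(A)$ of $\fs$ on $R$,
\item a Maurer--Cartan element $\theta$ of the dgla $H^+(\fs)\otimes\Der(A)^{\fs}$.
\end{itemize}
Two Levi data are \textit{equivalent} if there are isomorphisms $\fs\cong\fs'$ and $A\cong A'$ which carry $\rho$ to $\rho'$ and the gauge class of $\theta$ to that of $\theta'$.
\end{definition}

Invariant forms are closed, so $[d_{\fs},\theta]=0$. The coefficients of $\theta$ are invariant, so $[\rho,\theta]=0$. Hence
\[
d_{\rho,\theta}=d_{\fs}+d_A+\rho+\theta
\]
is a differential on $\Lambda\fs^*\otimes A$. It defines a minimal Lie $n$-algebra $\fs\ltimes_\theta R$, the \textit{twisted semidirect product}. Since $H^1(\fs)=H^2(\fs)=0$, the twist changes only the brackets with at least three arguments in $\fs$.

\begin{example}\label{Ex:String}
Let $R=\mb{R}[m]$ with $m\geq1$, so that $A$ has one generator $y$ of degree $m+1$. For $x\in H^{m+2}(\fs)$ take $\rho=0$ and $\theta=x\,\partial_y$. Then $dy=x$. If $x$ is the Cartan $3$-cocycle, this is the string Lie $2$-algebra of \cite{BC}.
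\end{example}

\begin{example}\label{Ex:Mixed}
Let $A$ have generators $t,y$ of degrees $1,3$, with $d_A=0$. For $x\in H^3(\fs)$ take $\rho=0$ and $\theta=x\,t\,\partial_y$. This is the Lie $3$-algebra given by the cocycle $xt$ on $\fs\oplus\mb{R}$.
\end{example}

\subsection{A normal form for Maurer--Cartan elements}

\begin{lemma}\label{L:Normal}
Let $(\fa,\partial)$ be a cohomologically graded dgla, bounded below and finite dimensional in each degree.
\begin{enumerate}
\item Every Maurer--Cartan element of $\Lambda^+\fs^*\otimes\fa$ is gauge equivalent to one of the form $\rho+\theta$. Here $\rho\colon\fs\to Z^0(\fa)$ is a homomorphism, and $\theta$ is a Maurer--Cartan element of $H^+(\fs)\otimes\fa^{\fs}$, the invariants being taken with respect to $\rho$.
\item If $\rho+\theta$ and $\rho+\theta'$ are gauge equivalent, then $\theta$ and $\theta'$ are gauge equivalent in $H^+(\fs)\otimes\fa^{\fs}$.
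\end{enumerate}
\end{lemma}

\begin{proof}
Write a Maurer--Cartan element as $\tau=\sum_{p\geq1}\tau_p$ with $\tau_p\in\Lambda^p\fs^*\otimes\fa^{1-p}$. The first two components of the Maurer--Cartan equation say that $\tau_1$ takes values in $Z^0(\fa)$, and that its failure to be a homomorphism is $\pm\partial\tau_2$. So $\tau_1$ induces a homomorphism $\fs\to H^0(\fa)$. By Levi's theorem it lifts to a homomorphism $\rho\colon\fs\to Z^0(\fa)$. A gauge transformation $e^\xi$ changes $\tau_1$ by $\pm\partial\xi_1$, where $\xi_1$ is the component of $\xi$ in $\fs^*\otimes\fa^{-1}$. We may therefore assume that $\tau_1=\rho$, and then $\partial\tau_2=0$.

Let $\mf{m}=\fa^{\leq-2}\oplus Z^{-1}(\fa)$. This is a finite dimensional nilpotent dgla on which $\fs$ acts through $\rho$, and $\tau-\rho$ is a Maurer--Cartan element of the dgla $C(\fs;\mf{m})$. Filter both sides of the inclusion
\[
H(\fs)\otimes\mf{m}^{\fs}\to C(\fs;\mf{m})
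\]
by the lower central series of $\mf{m}$. By \eqref{E:Whitehead} the inclusion is a quasi-isomorphism on each step. So it induces a bijection on gauge classes. In degrees $0$ and $1$ its source coincides with $H^+(\fs)\otimes\fa^{\fs}$. Surjectivity gives (1).

If $e^\xi$ carries $\rho+\theta$ to $\rho+\theta'$, then $\partial\xi_1=0$. Hence $\xi$ lies in $C(\fs;\mf{m})$, where it carries $\theta$ to $\theta'$. Injectivity gives (2).
\end{proof}

\subsection{Existence and uniqueness}
Let $\epsilon\colon A\to\mb{R}$ be the augmentation. For $\eta\in\Der^{-j}(A)$ the functional $\epsilon\circ\eta$ vanishes on $(A^+)^2$, and so it is an element of $R_{j-1}$. We call it the \textit{constant term} of $\eta$.

\begin{lemma}\label{L:Solv}
If $R$ is minimal and solvable, then the ideal $\mf{b}=[d_A,\Der^{-1}(A)]$ of $Z^0\Der(A)$ is solvable.
\end{lemma}

\begin{proof}
Let $\eta\in\Der^{-1}(A)$ have constant term $v\in R_0$. By minimality, $[d_A,\eta]$ acts on $A^+/(A^+)^2$ by the transpose of $\pm l_2(v,-)$. So $\mf{b}$ acts on this space through a quotient of the solvable Lie algebra $R_0$. The kernel of the action consists of derivations of degree zero which raise word length, and it is therefore nilpotent.
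\end{proof}

\begin{theorem}[Levi decomposition]\label{T:Levi}
Every Lie $n$-algebra is weakly equivalent to a twisted semidirect product $\fs\ltimes_\theta R$. Two twisted semidirect products are weakly equivalent if and only if their Levi data are equivalent.
\end{theorem}

\begin{proof}
\textit{Existence.} We may assume that $L$ is minimal. Let $\fs$ be the quotient of $L_0$ by its radical, and let $R$ be the kernel of $L\to\fs$. Then $\Lambda\fs^*$ is a differential subalgebra of $C(L)$, and the quotient by the ideal generated by $\fs^*$ is $A=C(R)$. A linear complement to $\fs^*$ in $L_0^*$ gives an identification
\begin{equation}\label{E:Tau}
C(L)=(\Lambda\fs^*\otimes A,\ d_{\fs}+d_A+\tau),\qquad\tau\in\Lambda^+\fs^*\otimes\Der(A).
\end{equation}
Now apply Lemma~\ref{L:Normal}(1) with $\fa=\Der(A)$.

\textit{Uniqueness.} Equivalent data clearly give isomorphic algebras. Conversely, by minimality a weak equivalence is an isomorphism
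\[
\phi\colon(\Lambda\fs^*\otimes A,d_{\rho,\theta})\to(\Lambda\fs'^*\otimes A',d_{\rho',\theta'}).
\]
In degree $1$ it is dual to an isomorphism of Lie algebras, which preserves radicals. Hence $\phi$ maps $\fs^*$ onto $\fs'^*$ and induces an isomorphism $A\to A'$. Using these isomorphisms, we may assume that $\fs=\fs'$ and $A=A'$, and that $\phi$ is $\Lambda\fs^*$-linear and equal to the identity modulo $\fs^*$. Such an automorphism is unipotent, and its logarithm lies in $\Lambda^+\fs^*\otimes\Der(A)$. So $\phi$ is a gauge transformation. In particular $\rho'-\rho$ takes values in $\mf{b}$.

By Lemma~\ref{L:Solv}, the Lie algebra $\mf{e}=\fs\ltimes_\rho\mf{b}$ has radical $\mf{b}$. Both $\fs$ and the graph of $\rho'-\rho$ are Levi subalgebras of $\mf{e}$. Malcev's theorem provides $z\in[\mf{e},\mf{b}]$ with $e^z\rho e^{-z}=\rho'$. The derivation $z$ is nilpotent in each degree of $A$. Write $z=[d_A,\eta]$ and put
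\[
\widetilde z=[d_{\rho,\theta},1\otimes\eta].
\]
This is a $\Lambda\fs^*$-linear derivation which commutes with $d_{\rho,\theta}$ and equals $z$ modulo $\fs^*$. Hence $\phi\circ e^{\widetilde z}\circ e^{-z}$ is again a gauge transformation. It carries $\rho'+e^z\theta e^{-z}$ to $\rho'+\theta'$. By Lemma~\ref{L:Normal}(2), the automorphism $e^z$ of $A$ is an equivalence of the two Levi data.
\end{proof}

\begin{definition}[Chern--Simons class]
A \textit{Levi decomposition} of $L$ is a Levi datum together with a weak equivalence $\fs\ltimes_\theta R\to L$. The gauge class of $\theta$ is the \textit{Chern--Simons class} $\CS(L)$. We write $\CS(L)=0$ if $\theta$ is gauge equivalent to zero.
\end{definition}

By Theorem~\ref{T:Levi}, the condition $\CS(L)=0$ can be tested in any one Levi decomposition. It holds exactly when $L$ is weakly equivalent to an untwisted product $\fs\ltimes R$ with $R$ solvable.

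\begin{example}\label{Ex:Two}
A minimal Lie $2$-algebra is a triple $(\fk,V,u)$ consisting of a Lie algebra, a module and a $3$-cocycle \cite{BC}. Here $\Der^{-2}(A)=V$ and $\Der^j(A)=0$ for $j<-2$. So there are no nontrivial gauge transformations in $H^+(\fs)\otimes\Der(A)^{\fs}$, and
\[
\CS(L)\in H^3(\fs)\otimes V^{\fs}=H^3(\fs;V)
\]
is the restriction of $[u]$ to a Levi subalgebra of $\fk$.
\end{example}

\section{Acyclic algebras of functions on solvable groups}\label{S:Solvable}
We now give an explicit and equivariant form of the effaceability theorems of Koszul and Hochschild \cite{Ko2, Ho}.

Let $\fg=\fs\ltimes\fr$ be a finite dimensional Lie algebra with $\fr$ solvable. Put $\fn=[\fg,\fr]$, and let $\ft$ be a Cartan subalgebra of $\fr^{\fs}$. Both $\fn$ and $\ft$ are nilpotent. We have $\fr=\fr^{\fs}+[\fs,\fr]$ and $\fr^{\fs}=\ft+[\fr^{\fs},\fr^{\fs}]$, so $\fr=\fn+\ft$. Choose a linear complement $\ft'$ to $\ft\cap\fn$ in $\ft$.

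Let $Q$ be the simply connected Lie group of $\fr$. The map
\[
\pi\colon\fn\times\ft\to Q,\qquad(x,y)\mapsto\exp x\,\exp y,
\]
restricts to a diffeomorphism $\fn\times\ft'\to Q$. Let $P$ be the algebra of functions on $Q$ which are polynomial in these coordinates. Let $\mc{O}$ be the algebra of real valued functions in
\[
\bigoplus_{\lambda}(P\otimes\mb{C})\,e^{\lambda(y)},\qquad\lambda\in\Hom(\fr/\fn,\mb{C}).
\]
The Lie algebra $\fg$ acts on $C^\infty(Q)$ by derivations, $\fr$ through left translations and $\fs$ through automorphisms.

\begin{proposition}\label{P:Acyclic}
\begin{enumerate}
\item The algebra $P$ is an increasing union of finite dimensional $\fg$-submodules $P_k$ containing $1$. Each $P_k$ is stable under all automorphisms of $\fg$ which preserve $\fs$ and $\ft$. The algebra $\mc{O}$ is a locally finite $\fg$-module.
\item Let $M$ be a finite dimensional $\fg$-module. Then $H^q(\fr;P\otimes M)=0$ for $q>0$. Evaluation at the identity of $Q$ gives a quasi-isomorphism $C(\fr;\mc{O}\otimes M)\to M$.
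\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $y\in\ft$ have component $y'\in\ft'$. By the Baker--Campbell--Hausdorff formula, $\exp y=\exp p(y)\exp y'$ for a polynomial map $p\colon\ft\to\ft\cap\fn$. Hence $f\in P$ if and only if $\pi^*f$ is a polynomial on $\fn\times\ft$.

Identify $\fn\times\ft$ with the product $N\times T$ of simply connected nilpotent groups. The actions on $Q$ lift along $\pi$ as follows. The group $N$ translates the first factor. The group $T$ conjugates the first factor and translates the second. Automorphisms of $\fg$ which preserve $\fs$ and $\ft$, including those generated by $\fs$, act by automorphisms of the two factors. On a simply connected nilpotent group, give the coordinates the weights defined by the lower central series. The polynomials of weighted degree at most $k$ then form a finite dimensional space, stable under translations and automorphisms. Let $P_k$ consist of those $f$ for which $\pi^*f$ has weighted degree at most $k$ in each factor. These spaces have the required properties. Each $e^{\lambda(y)}$ is an $\fs$-invariant character of $Q$, so $\mc{O}$ is locally finite.

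(2) The vector fields by which $\fr$ acts form a frame on $Q$. They preserve $P$, so they are polynomial. Those coming from $\fn$ are invariant vector fields on the factor $N$, and their matrix with respect to the $\partial/\partial x_i$ is unipotent up to sign. Those coming from $\ft'$ have $y$-components $\pm\partial/\partial y_j$. So the frame has a polynomial inverse, and $C(\fr;P)$ is the polynomial de Rham complex of $\fn\times\ft'$.

Let $\mb{C}_\lambda$ be the character of $\fr$ given by $\lambda\in\Hom(\fr/\fn,\mb{C})$. Then $C(\fr;P\otimes\mb{C}_\lambda)$ is the complexified de Rham complex with differential $d\pm d\lambda(y)\wedge$. For $\lambda=0$ its cohomology is $\mb{C}$ in degree zero. If some coordinate $\lambda_j$ is nonzero, then contraction with $\partial/\partial y_j$ is a null-homotopy of the operator $\partial/\partial y_j\pm\lambda_j$. This operator is invertible on polynomials, so the complex is acyclic.

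Both assertions of (2) therefore hold for the $\fr$-modules $\mb{C}_\lambda$. By Lie's theorem, $M\otimes\mb{C}$ is an iterated extension of characters of $\fr$. These characters vanish on $\fn$, since $\fn$ acts nilpotently. The long exact sequences give the general case.
\end{proof}

\begin{corollary}\label{C:Kill}
Let $M$ be a finite dimensional $\fg$-module and let $u\in H^q(\fr;M)^{\fs}$ with $q\geq2$. There is a finite dimensional solvable Lie algebra $\fu$ with an $\fs$-action, and an equivariant surjection $\fu\to\fr$ under which $u$ pulls back to zero.
\end{corollary}

\begin{proof}
For $q=2$, take the extension of $\fr$ by $M$ defined by an invariant cocycle representing $u$. For $q>2$, the class $u$ dies in $P_k\otimes M$ for large $k$. So it is the image under the connecting map of an invariant class in $H^{q-1}(\fr;(P_k\otimes M)/M)$. Apply induction to that class.
\end{proof}

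\section{Strict models of Lie $n$-algebras}\label{S:Strict}
We construct a simplicial Lie algebra for $\fs\ltimes R$ one degree at a time. At each step we enlarge the model until the next bracket is encoded by a derivation. Call a simplicial Lie algebra \textit{admissible} if it carries an action of $\fs$, and each of its levels is finite dimensional and solvable.

The first lemma adapts the standard refinement of a hypercovering.

\begin{lemma}\label{L:Refine}
Let $\fg_\bullet$ be admissible. Let $\fu\to\fg_p$ be an equivariant surjection from a finite dimensional solvable Lie algebra. Then there is an admissible $\fg'_\bullet$ and an equivariant homomorphism $\fg'_\bullet\to\fg_\bullet$ such that $N\fg'\to N\fg$ is a quasi-isomorphism and $\fg'_p\to\fg_p$ factors through $\fu$.
\end{lemma}

\begin{proof}
For a vector space $J$ let $J^{\langle p\rangle}$ be the simplicial vector space
\[
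[k]\mapsto\prod_{\alpha\colon[p]\to[k]}J.
\]
Then $\Hom(X,J^{\langle p\rangle})=\Hom(X_p,J)$ for every simplicial vector space $X$. So $J^{\langle p\rangle}$ is injective. By the Dold--Kan correspondence, its normalized complex is an injective object among non-negatively graded complexes, and hence acyclic.

The map $x\mapsto(\alpha^*x)_\alpha$ is a homomorphism $\fg_\bullet\to(\fg_p)^{\langle p\rangle}$. Put
\[
\fg'_\bullet=\fg_\bullet\times_{(\fg_p)^{\langle p\rangle}}\fu^{\langle p\rangle}.
\]
This is admissible. It surjects onto $\fg_\bullet$ with kernel $J^{\langle p\rangle}$, where $J=\ker(\fu\to\fg_p)$. The component $\alpha=\mathrm{id}_{[p]}$ gives the required factorization.
\end{proof}

\begin{lemma}\label{L:Step}
Let $\fg_\bullet$ be admissible and let $V$ be a finite dimensional module over $\fs\ltimes H_0(N\fg)$. Let $c\in C^{m+2}(N\fg;V)^{\fs}$ be a cocycle, with $m\geq1$. Then there is an admissible $\fg''_\bullet$ and an equivariant weak equivalence
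\[
N\fg''\to N\fg\ltimes_cV[m].
\]
\end{lemma}

\begin{proof}
Each $\fg_p$ acts on $V$ through $H_0(N\fg)$. Consider the double complex
\[
K^{p,q}(\fg)=C^q(\fg_p;V)^{\fs},\qquad p\geq0,\ q\geq1,
\]
with the simplicial differential $\partial$ and the Chevalley--Eilenberg differential $\delta$. The shuffle map is symmetric monoidal, so the maps $\Lambda^q(N\fg)\to N(\Lambda^q\fg)$ are compatible with $\delta$. They are quasi-isomorphisms, by the Eilenberg--Zilber theorem and because the characteristic is zero. Dualizing gives a natural quasi-isomorphism
\[
\operatorname{Tot}K(\fg)\to C^+(N\fg;V)^{\fs}.
\]
For $q=1$ it is restriction to $N\fg$. Represent the class of $c$ by a total cocycle $c_1+\dots+c_q$ with $c_j\in K^{m+2-j,j}(\fg)$.

Suppose that $q\geq2$, and put $p=m+2-q$. Then $\delta c_q=0$. By Corollary~\ref{C:Kill} and Lemma~\ref{L:Refine}, there is a refinement $\fg'_\bullet\to\fg_\bullet$ on which $c_q=\delta b$ for some $b\in K^{p,q-1}(\fg')$. Subtracting the total differential of $\pm b$ lowers $q$. After finitely many steps we reach a refinement $\fg'_\bullet$ on which the class is represented by a single element $D\in K^{m+1,1}(\fg')$.

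Thus $D\colon\fg'_{m+1}\to V$ is an equivariant derivation with $\partial D=0$. The equivariant derivations $\fg'_p\to V$ form a cosimplicial vector space. After adding a coboundary in this space, we may assume that $D$ vanishes on degenerate elements.

Let $\mb{V}$ be the simplicial module whose normalized complex is $V$ in degree $m+1$. Let $\mb{W}$ be the one whose normalized complex is $\mathrm{id}\colon V\to V$ in degrees $m+1$ and $m$. Let $\varpi\colon\mb{W}\to\mb{V}$ be the projection. The cocycle $D$ defines a simplicial map $\widetilde D\colon\fg'_\bullet\to\mb{V}$. At level $k$ its components are the maps $D\circ\alpha^*$ for $\alpha\colon[m+1]\to[k]$. So it is a derivation at every level, and
\[
\fg''_\bullet=\{(x,w)\in\fg'_\bullet\ltimes\mb{W}\mid\widetilde Dx=\varpi(w)\}
\]
is an admissible simplicial Lie algebra.

The dgla $N\fg'$ acts on $N\mb{W}$ through $H_0(N\fg')$. The map $(x,v)\mapsto(x,Dx+v)$ therefore identifies $N\fg'\ltimes_DV[m]$ with $N\fg''$. As a cochain on $N\fg'$, the element $D$ is cohomologous to the pullback of $c$. The lemma now follows from Subsection~\ref{SS:Ext}.
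\end{proof}

\begin{theorem}[Strict models]\label{T:Strict}
For a Lie $n$-algebra $L$ the following are equivalent.
\begin{enumerate}
\item $\CS(L)=0$.
\item $L$ is weakly equivalent to the Lie algebra of a simplicial Lie group.
\item $L$ is weakly equivalent to a finite dimensional dgla concentrated in degrees $0,\dots,n-1$.
\item $L$ is weakly equivalent to a $\mb{Z}$-graded dgla which is finite dimensional in each degree.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). We may assume that $L=\fs\ltimes R$ with $R$ minimal and solvable. We construct an admissible $\fg_\bullet$ and an equivariant weak equivalence $N\fg\to R_{\leq m}$ by induction on $m$. For $m=0$ take the constant simplicial Lie algebra $R_0$. For $m\geq1$ we have $R_{\leq m}=R_{\leq m-1}\ltimes_cR_m[m]$ with $c$ invariant. Given $f\colon N\fg\to R_{\leq m-1}$, Lemma~\ref{L:Step} gives equivariant weak equivalences
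\[
N\fg''\to N\fg\ltimes_{f^*c}R_m[m]\to R_{\leq m}.
\]
For $m=n-1$ we obtain an admissible $\fg_\bullet$ such that $N(\fs\ltimes\fg)=\fs\ltimes N\fg$ is weakly equivalent to $L$. The simply connected Lie groups of the Lie algebras $\fs\ltimes\fg_p$ form the required simplicial Lie group.

(2)$\Rightarrow$(3). Let $(\mf{d},\partial)$ be the Lie algebra of the simplicial group. Divide it by the acyclic ideal $\mf{d}_{\geq n}\oplus\partial\mf{d}_n$.

(3)$\Rightarrow$(4) is clear.

(4)$\Rightarrow$(1). Let $\mf{d}$ be such a dgla. Replacing it by the quasi-isomorphic subalgebra $\mf{d}_{>0}\oplus Z_0(\mf{d})$, we may assume that it is non-negatively graded. Let $\fs$ be the quotient of $H_0(\mf{d})$ by its radical. By Levi's theorem $\mf{d}_0\to\fs$ splits, so $\mf{d}=\fs\ltimes\mf{d}'$ with $\mf{d}'=\ker(\mf{d}\to\fs)$. Equivariant homotopy transfer replaces $\mf{d}'$ by a minimal solvable Lie $n$-algebra $R$. Then $L$ is weakly equivalent to the untwisted product $\fs\ltimes R$. By the uniqueness in Theorem~\ref{T:Levi}, $\CS(L)=0$.
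\end{proof}

\begin{corollary}
Every solvable Lie $n$-algebra is weakly equivalent to the Lie algebra of a simplicial Lie group.
\end{corollary}

\begin{example}
For $k\geq3$, the volume form of $\mb{R}^k$ is a cocycle on the Euclidean algebra $\mf{so}(k)\ltimes\mb{R}^k$. It defines a minimal Lie $(k-1)$-algebra with a nonzero bracket $l_k$. Here $\theta=0$, so there is a finite dimensional strict gauge group.
\end{example}

\begin{example}\label{Ex:Nonstrict}
If $d_A=0$, then the gauge orbit of $\theta=0$ is a single point. So for $x\neq0$ the algebras of Examples~\ref{Ex:String} and~\ref{Ex:Mixed} do not come from any simplicial Lie group. In Example~\ref{Ex:Mixed} the defining cocycle vanishes on $\fs$. Thus Hochschild's criterion, read literally, is false for $n=3$.
\end{example}

\section{Ado's theorem for Lie $n$-algebras}\label{S:Ado}
In this section, we determine which elements of $H(L)$ can act nontrivially in a finite dimensional representation.

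\begin{definition}[Periods]
Let $\nu$ be a Levi decomposition of $L$, with datum $(\fs,R,\rho,\theta)$. Write
\[
\theta\equiv\sum_{i=1}^\ell x_i\otimes\theta_i\quad\text{modulo }H^+(\fs)^2.
\]
The constant term $v_i\in R_{|x_i|-2}$ of $\theta_i$ is the $i$-th \textit{period}. We denote the span of the periods by $\Per_\nu\subset H(L)$.
\end{definition}

A gauge transformation changes $\theta_i$ by a derivation of the form $[d_A,\xi_i]$. By minimality such a derivation has no constant term. So Theorem~\ref{T:Levi} shows that $\dim\Per_\nu$ does not depend on $\nu$. We will see that the subspace itself does not depend on $\nu$ either.

\subsection{The Atiyah algebra of a representation}

\begin{proposition}\label{P:Nec}
Let $M$ be a finite dimensional representation of $L$. There is a Levi decomposition $\nu$ of $L$ such that $\Per_\nu$ lies in the kernel of $M$.
\end{proposition}

\begin{proof}
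We may assume that $L$ is minimal and that $M$ has zero differential. Write $C(L)$ as in \eqref{E:Tau}. The restriction of $M$ to $R$ is a differential $D_A=d_A+\Theta$ on $A\otimes M$, with $\Theta\in A^+\otimes\End(M)$. The operators on $A\otimes M$ which satisfy the Leibniz rule over a derivation of $A$ give the Atiyah sequence of dglas
\[
0\to A\otimes\End(M)\to\fa\to\Der(A)\to0.
\]
Here $\fa=\Der(A)\ltimes(A\otimes\End(M))$, with differential $[D_A,-]$.

The differential of $C(L;M)$ is $d_{\fs}+D_A+\widetilde\tau$, where $\widetilde\tau$ is a Maurer--Cartan element of $\Lambda^+\fs^*\otimes\fa$ lying over $\tau$. By Lemma~\ref{L:Normal}, $\widetilde\tau$ is gauge equivalent to a normal form $\widetilde\rho+\widetilde\theta$. Projecting to $\Der(A)$ gives a Levi decomposition $\nu$ of $L$ which is the identity on $R$.

Modulo $H^+(\fs)^2$ write $\widetilde\theta\equiv\sum_ix_i\otimes(\theta_i+\varphi_i)$, with $\varphi_i\in A\otimes\End(M)$. The Maurer--Cartan equation gives $[D_A,\theta_i+\varphi_i]=0$. Its component in $A\otimes\End(M)$ reads
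\[
d_A\varphi_i+[\Theta,\varphi_i]=\pm\theta_i(\Theta).
\]
Apply the augmentation $\epsilon$. The left hand side gives zero. The right hand side gives, up to sign, the action of $v_i$ on $M$.
\end{proof}

\subsection{Construction of representations}
We first treat untwisted products. The idea is to start with the part of positive degree, where the enveloping algebra is of finite type, and then to coinduce with the help of $\mc{O}$.

\begin{lemma}\label{L:Untwisted}
Let $L=\fs\ltimes R$, where $R$ is a minimal solvable Lie $n'$-algebra, and let $n\geq1$. There is a finite dimensional representation of $L$ in degrees $0,\dots,n-1$, with zero differential, on which $L_m$ acts faithfully for all $m\leq n-1$.
\end{lemma}

\begin{proof}
The classical theorem of Ado gives a representation in degree zero which is faithful on $L_0$. By taking a direct sum, it suffices to treat the degrees $1\leq m\leq n-1$. Put $\fr=R_0$, $R'=R_{\geq1}$ and $A'=C(R')$.

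\textit{Step 1.} The bar-cobar construction gives an equivariant weak equivalence $R'\to\mf{q}$ to a dgla of finite type in degrees at least $1$. Its enveloping algebra $U\mf{q}$ is of finite type, and $H(U\mf{q})=U(H(\mf{q}))$ \cite[Appendix B]{Qui}. Divide the left module $U\mf{q}$ by its elements of degree at least $n$ and their boundaries, and transfer the action to homology. We get an equivariant representation of $R'$ on the finite dimensional space
\[
M'=U(H(\mf{q}))_{\leq n-1}.
\]
It is given by an invariant Maurer--Cartan element $\Theta\in(A')^{\geq2}\otimes\End(M')$. By the Poincar\'e--Birkhoff--Witt theorem, $v\cdot1\neq0$ for every nonzero $v\in R_m$ with $1\leq m\leq n-1$.

\textit{Step 2.} Let $\mc{O}$ be the algebra of Section~\ref{S:Solvable} for $\fs\ltimes\fr$. Then $C(R;\mc{O})=A\otimes\mc{O}$ is a commutative differential graded algebra with a locally finite $\fs$-action. Setting $\fr^*$ equal to zero and evaluating at the identity gives an equivariant surjection
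\[
\mathrm{ev}\colon C(R;\mc{O})\to A'.
\]
Filter the source by the powers of the ideal generated by $\fr^*$. The first page of the spectral sequence is $C(\fr;\mc{O}\otimes H(A'))$, and each $H^j(A')$ is a finite dimensional module over $\fs\ltimes\fr$. By Proposition~\ref{P:Acyclic}(2), $\mathrm{ev}$ is a quasi-isomorphism.

The algebra $A'$ is minimal and generated in degrees at least $2$. So the differential of each generator involves only generators of lower degree. The usual lifting argument \cite[\S12]{FHT} constructs a section $\sigma\colon A'\to C(R;\mc{O})$ of $\mathrm{ev}$ degree by degree. Each step lifts a linear map on generators along an equivariant surjection. By complete reducibility we can take $\sigma$ to be equivariant.

\textit{Step 3.} The element $\sigma(\Theta)$ is an invariant Maurer--Cartan element of $C(R;\mc{O})\otimes\End(M')$. Adding it to the differential of $C(R;\mc{O})\otimes M'$ defines an equivariant representation of $R$ on $\mc{O}\otimes M'$, and hence a representation of $L$. The differential of $\mc{O}\otimes M'$ is zero.

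The structure operators of this representation are of two kinds. There is the action of $\fs\ltimes\fr$, which preserves degrees and is locally finite. There are also the coefficients of $\sigma(\Theta)\in A^{\geq2}\otimes\mc{O}\otimes\End(M')$, which are finite in number and raise the degree. By induction on the degree, the smallest stable subspace $M$ containing $1\otimes M'$ is finite dimensional. It is a subrepresentation. Since $\mathrm{ev}\circ\sigma=\mathrm{id}$, the value of $v\cdot(1\otimes1)$ at the identity is $v\cdot1$ for $v\in R'$. So $M$ has the required property.
\end{proof}

To remove the twist, we regard the forms $x_i$ as independent generators.

\begin{proposition}\label{P:Suff}
Let $\nu$ be a Levi decomposition of a Lie $n$-algebra $L$. There is a finite dimensional representation $M_\nu$ of $L$ in degrees $0,\dots,n-1$ whose kernel is contained in $\Per_\nu$.
\end{proposition}

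\begin{proof}
We may assume that $L=\fs\ltimes_\theta R$. The algebra
\[
\bigl(\Lambda(x_1,\dots,x_\ell)\otimes A,\ d_A+\theta\bigr)
\]
is free as a graded commutative algebra. So it equals $C(\widehat R)$ for a finite dimensional solvable $L_\infty$-algebra $\widehat R$, on which $\fs$ acts through $\rho$. The underlying space of $\widehat R$ is the direct sum of $R$ and the span of vectors $w_i$ dual to the $x_i$. Its differential is given by $l_1w_i=\pm v_i$ and $l_1|_R=0$.

Sending each generator $x_i$ to the corresponding element of $\Lambda\fs^*$ defines a map of differential graded algebras $C(\fs\ltimes\widehat R)\to C(L)$. The images of the $x_i$ lie in $C^+(L)^2$. So the linear part of the resulting morphism $L\to\fs\ltimes\widehat R$ is the inclusion, and its kernel on homology is $\Per_\nu$. Replace $\widehat R$ by an equivariant minimal model, apply Lemma~\ref{L:Untwisted}, and pull the representation back to $L$.
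\end{proof}

Together the two propositions give the following result.

\begin{theorem}[Ado's theorem]\label{T:Ado}
Let $L$ be a Lie $n$-algebra. The space $\Per(L)=\Per_\nu$ does not depend on the Levi decomposition $\nu$. It lies in the kernel of every finite dimensional representation of $L$, and it is the kernel of some finite dimensional representation in degrees $0,\dots,n-1$. In particular, $L$ has a faithful finite dimensional representation if and only if all its periods vanish.
\end{theorem}

\begin{proof}
Fix $\nu$ and a finite dimensional representation $M$. Proposition~\ref{P:Nec}, applied to $M\oplus M_\nu$, gives a decomposition $\nu'$ with
\[
\Per_{\nu'}\subset\ker M\cap\ker M_\nu\subset\ker M_\nu\subset\Per_\nu.
\]
The two ends have the same dimension, so all these inclusions are equalities. Hence $\Per_\nu=\ker M_\nu\subset\ker M$. Since $M$ was arbitrary, $\Per_\nu$ is the intersection of all kernels.
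\end{proof}

\begin{corollary}\label{C:Three}
Let $L$ be a Lie $n$-algebra and let $\fs$ be the quotient of $H_0(L)$ by its radical. Each of the following conditions implies the next.
\begin{enumerate}
\item $L$ is weakly equivalent to a finite dimensional dgla.
\item The morphism $L\to\fs$ has a section.
\item $L$ has a faithful finite dimensional representation.
\end{enumerate}
For $n\leq2$ all three are equivalent, and for $n\leq4$ the last two are equivalent.
\end{corollary}

\begin{proof}
We may assume that $L$ is minimal. By Theorem~\ref{T:Strict}, (1) gives $L\cong\fs\ltimes R$, and (2) follows.

A section is a $\Lambda\fs^*$-linear map $\psi\colon C(L)\to\Lambda\fs^*$. In \eqref{E:Tau}, replace each generator $y$ of $A$ by $y-\psi(y)$. Then $\tau$ has coefficients in the dgla of derivations without constant term. Lemma~\ref{L:Normal} for this dgla gives a Levi decomposition with zero periods. So (2) implies (3).

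The constant terms of $\theta$ are paired with elements of $H^p(\fs)$ with $p\leq n+1$, and $H^+(\fs)^2$ starts in degree $6$. So for $n\leq4$, condition (3) says that $\theta$ has no constant term. Then $1\otimes\epsilon$ is a section. For $n\leq2$ it says that $\theta=0$, by Example~\ref{Ex:Two}.
\end{proof}

\begin{example}
In Example~\ref{Ex:String} we have $\Per(L)\neq0$ exactly when $x\notin H^+(\fs)^2$. In particular, the generator of degree $1$ of the string Lie $2$-algebra acts by zero on the homology of every finite dimensional representation.
\end{example}

\begin{example}
The bounds on $n$ in Corollary~\ref{C:Three} are sharp. For $x\neq0$ the Lie $3$-algebra of Example~\ref{Ex:Mixed} satisfies (2) but not (1). Next take $\fs=\mf{su}(2)\oplus\mf{su}(2)$ and $x=x_1x_2$ in Example~\ref{Ex:String}. This Lie $5$-algebra violates (2), because $x$ is not exact on $\fs$. To see (3) directly, let $M=\mb{R}\oplus\mb{R}[2]\oplus\mb{R}[4]$ and choose endomorphisms $a_1,a_2$ of degree $2$ with $[a_1,a_2]\neq0$. Then $x_1a_1+x_2a_2-y[a_1,a_2]$ is a Maurer--Cartan element which defines a representation faithful on $L_4$. Its sum with the adjoint representation of $\fs$ is faithful.
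\end{example}

\section{Strict models of smooth $2$-groups and their principal $2$-bundles}\label{S:Group}
We now return to the setting of \cite{CCK} and decide which weak $2$-groups it covers.

\begin{definition}
A \textit{smooth $2$-group} is a group stack $\mc{G}$ on manifolds whose homotopy sheaves $K=\pi_0\mc{G}$ and $\Pi=\pi_1\mc{G}$ are Lie groups. A \textit{strict model} of $\mc{G}$ is a strict Lie $2$-group $\mb{G}=[H\rtimes G\rra G]$ whose quotient stack is equivalent to $\mc{G}$ as a group stack.
\end{definition}

The group $\Pi$ is abelian, and $K$ acts smoothly on it. Let $\fk$ and $V$ be the Lie algebras of $K$ and $\Pi$. We write $H^q(BK;\Pi)$ for the cohomology of the stack $BK$ with coefficients in the sheaf of smooth $\Pi$-valued functions. We use two known facts.
\begin{itemize}
\item The $2$-group $\mc{G}$ has a Postnikov class $c\in H^3(BK;\Pi)$. A homomorphism of Lie groups $\phi\colon G\to K$ lifts to a morphism of group stacks $G\to\mc{G}$ if and only if $\phi^*c=0$. See \cite{Bre} or \cite[\S7.2.2]{Lur}, and \cite{SP} for the central case.
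\item For a Lie group $G$ acting smoothly on $\Pi$ and for $q\geq2$, there is a natural van Est map $\VE\colon H^q(BG;\Pi)\to H^q(\fg;V)$. It is injective if $G$ is $(q-1)$-connected \cite{Lac}. Since $\pi_2(G)=0$, it is injective for $q=2,3$ when $G$ is connected and simply connected.
\end{itemize}
The \textit{Lie $2$-algebra of $\mc{G}$} is the one given by the triple $(\fk,V,\VE(c))$.

\begin{lemma}\label{L:Cover}
A smooth $2$-group has a strict model if and only if there is a surjective homomorphism of Lie groups $\phi\colon G\to K$ with $\phi^*c=0$.
\end{lemma}

\begin{proof}
The group of objects of a strict model maps to $\mc{G}$ and onto $K$. Conversely, lift $\phi$ to $G\to\mc{G}$. This is an epimorphism of stacks, because $\phi$ is a surjective submersion. Its homotopy kernel $H$ is a sheaf of groups, and $H\to G$ is a crossed module with quotient $\mc{G}$. The sheaf $H$ is a $\Pi$-torsor over the manifold $\ker\phi$, so it is a Lie group.
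\end{proof}

To deal with the components of $K$ we need covers to which all the relevant automorphisms lift.

\begin{lemma}\label{L:Universal}
Let a free group $F$ act on a finite dimensional Lie algebra $\fg$, and compatibly on a finite dimensional $\fg$-module $W$. There is a finite dimensional Lie algebra $\fg'$ with an $F$-action, and an equivariant surjection $\fg'\to\fg$ such that $H^2(\fg;W)\to H^2(\fg';W)$ is zero.
\end{lemma}

\begin{proof}
Put $W'=W\otimes H^2(\fg;W)^*$. Let $\fg'$ be the extension of $\fg$ by $W'$ whose class is the identity in $H^2(\fg;W')=\End(H^2(\fg;W))$. Every element of $H^2(\fg;W)$ is the image of this class under a module map $W'\to W$, so it vanishes on $\fg'$. The class is $F$-invariant. Hence each free generator of $F$ lifts to an automorphism of $\fg'$, and these lifts define an action of $F$.
\end{proof}

\begin{theorem}\label{T:Group}
Let $\mc{G}$ be a smooth $2$-group with Lie $2$-algebra $L$. The following are equivalent.
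\begin{enumerate}
\item $\mc{G}$ has a strict model.
\item $\CS(L)=0$, that is, $\VE(c)$ restricts to zero on a Levi subalgebra of $\fk$.
\item $L$ has a faithful representation on a finite dimensional two-term complex.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Example~\ref{Ex:Two} and Theorem~\ref{T:Ado}. Assume (1), and take $\phi\colon G\to K$ as in Lemma~\ref{L:Cover}. Then $\VE(c)$ vanishes on $\fg$, and a Levi subalgebra of $\fk$ lifts to $\fg$. This gives (2).

Assume (2). Write $\fk=\fs\ltimes\fr$ and choose $\ft$ as in Section~\ref{S:Solvable}.

\textit{Step 1.} Every component of $K$ contains an element $k$ such that $\Ad_k$ preserves $\fs$ and $\ft$. Indeed, by Malcev's theorem we can arrange that $\Ad_k$ preserves $\fs$, and hence $\fr^{\fs}$. The Cartan subalgebras of the solvable Lie algebra $\fr^{\fs}$ are conjugate under its inner automorphisms \cite[Chapter VII, \S3]{Bou}, and these fix $\fs$. Choose one such element in each component, and let $F$ be the free group on the chosen elements. It is countable. It acts compatibly on $\fk$, on $V$ and, by Proposition~\ref{P:Acyclic}(1), on the modules $P_j$.

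\textit{Step 2.} Put $u=\VE(c)$. The Hochschild--Serre theorem \cite{HS} gives a decomposition
\[
H^3(\fk;V)=H^3(\fr;V)^{\fs}\oplus\bigl(H^3(\fs)\otimes V^{\fk}\bigr),
\]
natural in $V$. Restriction to $\fs$ is zero on the first summand and injective on the second. So $u$ lies in the first summand. By Proposition~\ref{P:Acyclic}(2), it dies in $P_j\otimes V$ for large $j$. Hence it is the image under the connecting map of a class in $H^2(\fk;W)$, where $W=(P_j\otimes V)/V$.

Lemma~\ref{L:Universal} for $W$ gives an $F$-equivariant surjection $\fg'\to\fk$ which kills $u$. Applying the lemma again, now to $\fg'$ and $V$, gives an equivariant surjection $\fg''\to\fg'$ which kills $H^2(\fg';V)$. Let $G'$ and $G''$ be the connected and simply connected Lie groups of $\fg'$ and $\fg''$. We obtain surjective homomorphisms
\[
G''\rtimes F\to G'\rtimes F\to K.
\]

\textit{Step 3.} The group $F$ has cohomological dimension at most one. So the spectral sequence of the covering $BG'\to B(G'\rtimes F)$ gives a natural exact sequence
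\[
0\to H^1\bigl(F;H^2(BG';\Pi)\bigr)\to H^3\bigl(B(G'\rtimes F);\Pi\bigr)\to H^3(BG';\Pi).
\]
The pullback of $c$ to $G'$ is zero, by the injectivity of $\VE$ in degree $3$. Hence its pullback to $G'\rtimes F$ comes from the first term. The map $H^2(BG';\Pi)\to H^2(BG'';\Pi)$ is zero, by the injectivity of $\VE$ in degree $2$. So $c$ vanishes on $G''\rtimes F$, and Lemma~\ref{L:Cover} gives (1).
\end{proof}

For compact groups the criterion can be read off from Chern--Weil theory. Let $K$ be compact, and let it act trivially on $\Pi=U(1)$. Then $H^3(BK;U(1))=H^4(|BK|;\mb{Z})$, where $|BK|$ is the classifying space \cite{SP}. The real image of $c$ is the Chern--Weil class of an invariant quadratic form $q_c$ on $\fk$.

\begin{corollary}
A central extension of a compact Lie group $K$ by $BU(1)$ has a strict model if and only if $q_c$ vanishes on $[\fk,\fk]$.
\end{corollary}

\begin{proof}
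Let $S$ be the simply connected group of $\fs=[\fk,\fk]$. By the injectivity of $\VE$, condition (2) of Theorem~\ref{T:Group} says that $c$ vanishes in $H^4(|BS|;\mb{Z})$. This group is torsion free, so it embeds into the invariant quadratic forms on $\fs$.
\end{proof}

\begin{example}
The corollary recovers the strictness of Ganter's categorical tori \cite{Gan}. It also applies to every torsion class, and to every class on a compact group whose identity component is a torus. So the string $2$-group of a compact simple group has no strict model, while its restriction to the normalizer of a maximal torus has one.
\end{example}

\subsection{Principal $2$-bundles over Lie groupoids}
Once the structure group is strict, so are all its bundles, up to Morita equivalence of the base. Over manifolds this is part of the comparison in \cite{NW}.

\begin{corollary}
Let $\mc{G}$ be a smooth $2$-group whose Lie $2$-algebra has vanishing Chern--Simons class, and let $\mb{G}=[G_1\rra G_0]$ be a strict model. Let $\mc{P}$ be a principal $\mc{G}$-bundle over the quotient stack $[\mb{X}]$ of a Lie groupoid. After replacing $\mb{X}$ by its pullback to an open cover of $X_0$, the bundle $\mc{P}$ is presented by a principal $\mb{G}$-bundle $\mb{E}\to\mb{X}$ in the sense of \cite{CCK}. In particular, it has an Atiyah sequence \eqref{E:Atiyah} of VB-groupoids of finite rank.
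\end{corollary}

\begin{proof}
Choose the cover so that $\mc{P}$ has a section over $X_0$. This gives a $G_0$-equivariant atlas $E_0=X_0\times G_0\to\mc{P}$. Put $E_1=E_0\times_{\mc{P}}E_0$. Since $G_1=G_0\times_{\mc{G}}G_0$, the action of $\mc{G}$ on $\mc{P}$ induces an action of $\mb{G}$ on $\mb{E}=[E_1\rra E_0]$. Over $X_1=X_0\times_{[\mb{X}]}X_0$ the two pullbacks of the section differ by a map to $\mc{G}$. This map lifts locally to $G_0$, and a lift over $U\subset X_1$ identifies $E_1|_U$ equivariantly with $U\times G_1$. So $E_1\to X_1$ is a principal $G_1$-bundle.
\end{proof}

\begin{remark}\label{R:Higher}
For $n\geq3$ the strictness of a given weak group is not an infinitesimal property. Let $S$ be a compact, simple and simply connected Lie group. A generator of $H^4(BS;\mb{Z})$ defines a $3$-group with $\pi_0=S$ and $\pi_2=\mb{Z}$, whose Lie algebra is just $\fs$. If it came from a simplicial Lie group $G_\bullet$, then $G_0\to S$ would have a section by Levi's theorem, and the Postnikov class would vanish. A global criterion for $n\geq3$ must therefore involve the integral cohomology of $BS$ as well as $\CS(L)$.
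\end{remark}

\end{document}
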